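\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\arraystretch}{1.4}
\def\eps{\varepsilon}

\begin{document}
\title{Anomalous scaling of a passive scalar advected by a quenched
two-dimensional velocity field: Three-loop approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A passive scalar is considered in a Gaussian velocity field with energy
spectrum $\propto k^{1-2\eps}$ and correlation time $\propto k^{-2+\eta}$.
Throughout the region $\eta<\eps$, its anomalous exponents are those of a
time-independent (quenched) velocity, and they have been known to order
$\eps^2$. In two dimensions we derive the next term, for every order $n$ of
the structure function and every anisotropic sector $l\le n$. It equals
$\eps^3[n(n-2)(5n^2-2n+120)-6l^2(9n^2-14n+14)+177l^4]/1024$.
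The calculation is entirely analytical: in complex variables every diagram is
an integral of a product of phases, and all the required pole residues are
rational. The terms $n^{N+1}\eps^N$, which lead at large $n$, are summed to all
loop orders $N$ in terms of complete elliptic integrals. The three-loop term
weakens the intermittency of all even structure functions with $n\ge4$ and
gives the first correction to the skewness exponent.
\end{abstract}
\maketitle

\section{Introduction}

The analytical theory of anomalous scaling in turbulent advection is most
complete for Kraichnan's model, in which the Gaussian velocity has zero
correlation time \cite{Kraich,FGV}. Its exponents were first obtained from zero
modes \cite{zero}. The renormalization group (RG) and the operator product
expansion (OPE) then identified them with dimensions of composite operators and
gave the second \cite{AAV} and third \cite{cube} orders of their $\eps$
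expansion.

Less is known when the velocity has memory, and the exponents may then depend
on the correlation time \cite{CFL}. Antonov \cite{Ant} studied a Gaussian
ensemble with spectrum $k^{1-2\eps}$ and correlation time $k^{-2+\eta}$ and
found two generic regimes: the rapid-change one for $\eta>\eps$ and the
quenched one for $\eta<\eps$. On the boundary $\eta=\eps$ they are joined by a
line of fixed points. Adzhemyan, Antonov, and Honkonen \cite{AAH} calculated
the exponents to order $\eps^2$ along the whole line, in any dimension $d$. The
same order was later reached for a Navier--Stokes velocity \cite{NS}.

The quenched regime is also a classical problem of diffusion in random media
\cite{walks}, where three-loop calculations have been made for single-particle
quantities \cite{DHP}. It has lately become accessible to rigorous methods.
Superdiffusion was proved in Ref.~\cite{ABK}, and intermittency in the marginal
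case was related to Brownian motion on $SL(d)$ in Ref.~\cite{MOW}. Armstrong
and Zahedi \cite{AZ} have proved the first-order formula for the isotropic
exponents for a class of steady self-similar flows. To our knowledge, however,
the third order has been published only for zero correlation time.

In this paper we obtain the third order in the other generic regime,
$\eta<\eps$, for $d=2$, including the anisotropic sectors. We also sum the
leading powers of $n$ to all orders.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:RG} states the
known RG and OPE results that we use. The diagrams are evaluated in
Sec.~\ref{sec:calc}. The exponents are collected in Sec.~\ref{sec:gen} and
discussed in Secs.~\ref{sec:iso} and \ref{sec:aniso}.

The main result is the following. For $d=2$ and $\eta<\eps$, the anomalous
exponent of the $n$th structure function in the angular sector $l$ is
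\begin{align}
\Delta_{nl}={}&\frac{\eps}{8}\bigl[3l^2-n(n-2)\bigr]
+\frac{\eps^2}{64}\bigl[n(n-2)(n-7)-3l^2(3n-1)\bigr]\nonumber\\
&+\frac{\eps^3}{1024}\bigl[n(n-2)(5n^2-2n+120)-6l^2(9n^2-14n+14)+177l^4\bigr]
+O(\eps^4).
\label{main}
\end{align}
The first line reproduces Refs.~\cite{Ant,AAH} by a different method, and the
second is new. As in those papers, the derivation is made within the
perturbative RG and OPE.

\section{The model}\label{sec:model}

The scalar $\theta(t,{\bf x})$ obeys
\begin{equation}
\partial_t\theta+v_i\partial_i\theta=\nu_0\partial^2\theta ,
\label{eq}
\end{equation}
where $\nu_0$ is the diffusivity. The steady state is maintained by a constant
mean gradient ${\bf G}=\langle\partial\theta\rangle$; a large-scale random
source leads to the same exponents \cite{Ant,AAH}. The velocity is Gaussian and
divergence-free, with zero mean. Its correlator in the momentum representation
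is proportional to
\begin{equation}
(\delta_{ij}-k_ik_j/k^2)\,k^{2-d-2\eps}
\exp\bigl(-u_0\nu_0k^{2-\eta}|t-t'|\bigr)
\end{equation}
for $k>m$ and vanishes for $k<m$, so that $1/m$ is the integral scale.

The quenched model is the case $u_0=0$. For $d=2$ we write
$v_i=2\nu_0\epsilon_{ij}\partial_j\psi$ and define the coupling constant $g_0$
by
\begin{equation}
\langle\psi({\bf x})\psi(0)\rangle
=g_0\int_{|k|>m}\frac{d^2k}{2\pi}\,
\frac{e^{{\rm i}{\bf k}\cdot{\bf x}}}{|k|^{2+2\eps}} .
\label{psi}
\end{equation}

\section{Renormalization group and operator product expansion}\label{sec:RG}

We use the following results of Ref.~\cite{Ant}, in the normalization of $\eps$
adopted in Ref.~\cite{AAH}. The only independent renormalization constant is
that of the diffusivity:
\begin{equation}
\nu_0=\nu Z_\nu,\qquad g_0=g\mu^{2\eps}Z_\nu^{-2},\qquad
u_0=u\mu^\eta Z_\nu^{-1}.
\end{equation}
With $\gamma_\nu=\mu\partial_\mu\ln Z_\nu$ at fixed bare parameters, the
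$\beta$ functions are
\begin{equation}
\beta_g=2g(\gamma_\nu-\eps),\qquad \beta_u=u(\gamma_\nu-\eta).
\end{equation}
The fixed point $u=0$, $\gamma_\nu(g_*)=\eps$ is infrared stable for
$\eta<\eps$, so we put $u=0$ from now on.

In the inertial range, the $l$th angular harmonic of the structure function
${\cal S}_n({\bf r})=\langle[\theta({\bf r})-\theta(0)]^n\rangle$ is
proportional to
\begin{equation}
r^{n(1-\eps/2)}(mr)^{\Delta_{nl}} .
\end{equation}
For $l\le n$ and even $n-l$, the exponent $\Delta_{nl}$ is the critical
dimension of the traceless tensor of rank $l$ built of $n$ gradients of
$\theta$.

In the plane, the independent components of this tensor are
\begin{equation}
F_{nl}=E_+^{n_+}E_-^{n_-},\qquad
E_\pm=(\partial_1\pm{\rm i}\partial_2)\theta,\qquad n_\pm=(n\pm l)/2,
\end{equation}
and its conjugate. The irreducible function of $F_{nl}$ with $n$ gradient legs
at zero momenta is
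$\Gamma_{nl}=\langle F_{nl}\rangle/G_+^{n_+}G_-^{n_-}$, where
$G_\pm=G_1\pm{\rm i}G_2$. In the minimal subtraction scheme it is made finite
by the factor $Z_{nl}=1-KR'\Gamma_{nl}$. Here $R'$ removes subdivergences and
$K$ extracts the poles in $\eps$ \cite{book}. We define
$\gamma_{nl}=\mu\partial_\mu\ln Z_{nl}$, so that
$\Gamma_{nl}\propto m^{-\gamma_{nl}(g_*)}$ as $m\to0$. Then
\begin{equation}
\Delta_{nl}=n\eps/2-\gamma_{nl}(g_*),\qquad \gamma_\nu=\gamma_{20}.
\label{Delta}
\end{equation}
The second equality expresses the energy balance, by which the effective
diffusivity is $\nu_0\Gamma_{20}$. It implies $\Delta_{20}=0$.

\section{Calculation of the diagrams}\label{sec:calc}

\subsection{Diagrams as products of phases}

We treat momenta as complex numbers and put $s(P)=P/\bar P$. This is the symbol
of the Beurling transform, familiar from planar elliptic equations \cite{AIM}.
A gradient mode with momentum $P$ has $E_-=E_+/s(P)$. By the stationary form of
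Eq.~(\ref{eq}), a mode $E'$ with momentum $P'$ and a mode $\psi_k$ generate the
mode $P=P'+k$ with
\begin{equation}
E_+=\frac{2\psi_k\,{\bf E}'\times{\bf P}}{\bar P}
={\rm i}\psi_k\Bigl(1-\frac{s(P)}{s(P')}\Bigr)E'_+ .
\end{equation}
For the mean gradient, $s(P')$ is replaced with $s_0=G_+/G_-$.

Iteration expresses $E_\pm/G_\pm-1$ as a sum of \emph{rays}. A ray
$(s_1,\dots,s_L)$ lists the phases of the successive nonzero momenta. Apart
from the $L$ factors ${\rm i}\psi$, its contribution to $E_+/G_+$ is
\begin{equation}
(1-s_1/s_0)\,R,\qquad R=\prod_{j=2}^{L}(1-s_j/s_{j-1}).
\end{equation}
Its contribution to $E_-/G_-$ has the additional factor $s_0/s_L$.

A diagram is a set of $r$ rays together with a Wick pairing of their fields
$\psi$. By isotropy only the terms independent of $s_0$ survive. For an
$N$-loop integrand $M$, integrated with the measure (\ref{psi}) on each line,
let $[M]$ denote $2N$ times the coefficient of $1/\eps$ in $KR'$. Disconnected
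diagrams have no simple pole, and therefore
\begin{gather}
\gamma_{nl}=\sum_{N\ge1}(-g)^N\sum_{r=2}^{N+1}\sum_{j=0}^{r}
(-1)^jS^{(N)}_{rj}\;n_+^{\underline{r-j}}\,n_-^{\underline{j}},
\label{gamma}\\
S^{(N)}_{rj}=\sum_{\rm diagrams}({\rm weight})\,
\Bigl[e_j(s_{\rm first})\,e_j(1/s_{\rm last})\prod_{\rm rays}R\Bigr].
\label{S}
\end{gather}
Here $n^{\underline j}=n(n-1)\cdots(n-j+1)$, and $e_j$ is the elementary
symmetric polynomial in the $r$ first phases, or in the $r$ inverse last
phases. Each pairing of $r$ labeled rays has weight $1/r!$. Reflection symmetry
gives $[\bar M]=[M]$ and $S_{rj}=S_{r,r-j}$.

At three loops let the lines carry the momenta $k,q,p$, and put
\begin{equation}
a=s(k),\quad b=s(q),\quad c=s(p),\quad x=s(k+q),\quad y=s(q+p),\quad z=s(k+q+p).
\end{equation}
Summation over $f\in\{a,b\}$ and $f'\in\{b,c\}$ is implied below. It produces
the factors
\begin{equation}
\Omega=2-x/a-x/b,\qquad \Omega'=2-y/b-y/c .
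\end{equation}

For $r=2$ the two rays have the same last phase. Joined there, they form one of
the ten irreducible self-energy sequences
\begin{equation}
(f,x,b,y,f'),\qquad (a,x,z,x,f),\qquad (f,x,z,y,f').
\label{paths}
\end{equation}
Conversely, cutting such a sequence at $i=1,\dots,5$ gives the rays
$(s_1,\dots,s_i)$ and $(s_5,\dots,s_i)$, with weight $1/2$. For $r=3$ the ray
lengths are $(4,1,1)$, $(3,2,1)$, or $(2,2,2)$, and for $r=4$ they are
$(2,2,1,1)$ or $(3,1,1,1)$. All connected pairings without a zero momentum are
listed in Table~\ref{tab:diag}.

\subsection{Extraction of the simple pole}

Put $\mu=m$ and $\delta=2\eps$. At one loop $[1]=1$. At two loops $[M]$ is the
finite part of the integral of the angular average of $M$ over $\ln|k/q|$.

At three loops consider the sector $|k_1|>|k_2|>|k_3|$, with
$t=\ln|k_1/k_2|$ and $t'=\ln|k_2/k_3|$. The phases are bounded, and
$s(P+k)-s(P)=O(|k/P|)$. Hence the angular average of $M$ has the form
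\begin{equation}
W=W_0+W_1(t)+W_2(t')+W_{12}(t,t'),
\end{equation}
where each function decays exponentially in its arguments. The sector integral
is $(3\delta)^{-1}\iint e^{-\delta t-2\delta t'}W$. Its simple pole is
\[
\frac1{3\delta}\Bigl(\iint W_{12}-\frac12\int tW_1-2\int t'W_2\Bigr).
\]
The subtraction for the hardest line is
$-(2\delta^2)^{-1}\int e^{-\delta t'}(W_0+W_2)$, and it adds
$(2\delta)^{-1}\int t'W_2$. The subtraction for the two hardest lines is a pure
pole times $1/\delta$ and adds nothing. Thus
\begin{equation}
[M]=\sum_{\rm six\ sectors}
\Bigl(\iint W_{12}-\frac12\int tW_1-\frac12\int t'W_2\Bigr).
\label{sector}
\end{equation}

This formula can be freed of the cutoffs. As in analytic regularization
\cite{Speer}, give the lines separate factors $|k_i|^{-2\eps_i}$. Impose
$\eps_1+\eps_2+\eps_3=0$ and drop the integration over the overall scale. The
same sector then contributes the analytic continuation of
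$\iint e^{-2\eps_1t+2\eps_3t'}W$. The part of degree zero in the $\eps_i$ is
\[
\iint W_{12}+\frac{\eps_1}{\eps_3}\int tW_1+\frac{\eps_3}{\eps_1}\int t'W_2 .
\]
Comparison with Eq.~(\ref{sector}) gives the rule: \emph{$[M]$ is the
degree-zero part of the cutoff-free integral, with each ratio $\eps_i/\eps_j$,
$i\ne j$, replaced by $-1/2$.} Equivalently, one evaluates that part at
$(\eps_1,\eps_2,\eps_3)=(1,e^{2\pi{\rm i}/3},e^{4\pi{\rm i}/3})$ and takes the
real part. In particular, $[M]=0$ if the integration over one line factors out.
Below, $\eps_1,\eps_2,\eps_3$ belong to $k,q,p$.

\subsection{Basic integrals}

We use the complex beta integral \cite{DF}, in which $\alpha-\alpha'$ and
$\beta-\beta'$ are integers:
\begin{equation}
\int\frac{d^2\xi}{2\pi}\,\xi^{\alpha-1}\bar\xi^{\alpha'-1}
(1-\xi)^{\beta-1}(1-\bar\xi)^{\beta'-1}
=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\alpha'-\beta')}
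{2\Gamma(1-\alpha')\Gamma(1-\beta')\Gamma(\alpha+\beta)} .
\label{beta}
\end{equation}
For integers $i,e$ it gives the one-loop ``bubble''
\begin{equation}
\int\frac{d^2k}{2\pi}\frac{a^ix^e}{|k|^{2+2\eps_1}}
=\frac{b^{i+e}}{|q|^{2\eps_1}}\,\frac{|e|}{2}\chi_i(\eps_1)\chi_{i+e}(-\eps_1),
\qquad
\chi_i(\eps)=\frac{\Gamma(|i|-\eps)\Gamma(1+\eps)}
{\Gamma(1+|i|+\eps)\Gamma(1-\eps)} .
\end{equation}
We write its numerical factor as $\lambda/2\eps_1+\rho+4\sigma\eps_1+\cdots$.
The triple $(\lambda,\rho,\sigma)$ vanishes for $e=0$ and is even under
$(i,e)\to(-i,-e)$. The values needed are
\begin{equation}
\begin{array}{c|ccccccc}
(i,e)&(0,1)&(-1,1)&(1,1)&(-2,1)&(0,2)&(-1,2)&(-2,2)\\\hline
\lambda&-1&1&0&0&-1&0&1\\
\rho&-\frac12&-\frac12&\frac14&\frac14&-\frac54&1&-\frac54\\
\sigma&-\frac18&\frac18&\frac3{32}&-\frac3{32}&-\frac{13}{32}&0&\frac{13}{32}
\end{array}
\end{equation}
Except in the triangle diagram $D_7$, treated separately below, the monomials
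in Eq.~(\ref{S}) are of three kinds.

\emph{Chain monomials} do not contain $z$. The $k$ and $p$ integrals are two
bubbles, of types $(i,e)$ and $(i',e')$, and the rule gives
\begin{equation}
[a^ix^e\,b^j\,c^{i'}y^{e'}]=\rho\rho'-\lambda\sigma'-\lambda'\sigma .
\label{chain}
\end{equation}

\emph{Nested monomials} do not contain $y$ (or, after $k\leftrightarrow p$, do
not contain $x$). The $p$ integral is a bubble of type $(i',e')$. By
Eq.~(\ref{beta}), the remaining integral at fixed $k+q$ is
$Q=\chi_i(\eps_1)\chi_j(\eps_2)/2\chi_{i+j}(-\eps_3)$, up to a factor
$1+O(\eps_i^3)$ that cannot contribute. Hence
\begin{equation}
[a^ib^jx^e\,c^{i'}z^{e'}]=A\lambda+B\rho+C\sigma ,
\label{nested}
\end{equation}
where $A,B,C$ are obtained by applying the rule to $Q/2\eps_3$, $Q$, and
$4\eps_3Q$. They are symmetric in $i,j$ and even under a common change of sign:
\begin{equation}
\begin{array}{c|ccccccc}
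(i,j)&(0,0)&(0,1)&(0,2)&(1,1)&(1,-1)&(2,-1)&(2,1)\\\hline
A&0&-\frac18&\frac{11}{32}&-\frac34&\frac14&\frac3{32}&-\frac{19}{32}\\
B&0&-\frac12&-\frac54&1&0&\frac14&\frac34\\
C&2&1&1&0&0&0&0
\end{array}
\end{equation}
Both triples extend linearly to polynomials. We write them as
$(\lambda,\rho,\sigma)$ and $\{A,B,C\}$.

\emph{Tetrahedral monomials} contain $x$, $y$, and $z$. We first integrate over
$k$, using partial fractions in $k$ and $\bar k$. The required integrals over a
large disk $|k|<\Lambda$ are
\[
\int\frac{d^2k}{2\pi}\frac1{(k-k_1)(\bar k-\bar k_2)}
=\ln\frac{\Lambda}{|k_1-k_2|},\qquad
\int\frac{d^2k}{2\pi}\frac1{k-k_1}=-\frac{\bar k_1}{2},
\]
their conjugates, and their derivatives. Put $p=1$ and $q=-\xi$, so that $c=1$,
$b=\xi/\bar\xi$, and $y=(1-\xi)/(1-\bar\xi)$. Denoting the $k$ integral by $T$,
we find, up to $O(\eps_1)$,
\begin{subequations}\label{T}
\begin{align}
T(x/z)&=\frac{1-b/y}{2\eps_1}+\frac{b\ln|\xi|}{1-\xi}
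+\frac{\ln|1-\xi|}{y\bar\xi},\\
T(ax/z)&=-\frac{1+b}{2\bar\xi}-\frac{\ln|1-\xi|}{\bar\xi^{2}},\\
y\,T(x/az)&=-{\rm Re}\,\frac1{1-\xi}-\frac{\ln|\xi|}{|1-\xi|^2},\label{Tc}\\
y\,T(x/z^2)&=\frac by\Bigl(\ln|1-\xi|-\frac1{2\eps_1}\Bigr)
+\frac{b\ln|\xi|}{|1-\xi|^2}+\frac{\xi}{2(1-\xi)}
-\frac1{2\bar\xi}\Bigl(\frac1y-\frac1{1-\bar\xi}\Bigr).
\end{align}
\end{subequations}
The result is multiplied by the remaining phases and integrated with the
measure $d^2\xi/2\pi|\xi|^{2+2\eps_2}$. The finite terms of Eqs.~(\ref{T}) are
integrated by Eq.~(\ref{beta}) and its derivatives with respect to the
exponents. We call the constant term in $\eps_2$ so obtained $I_0$.

The ratios $\eps_i/\eps_j$ give a further contribution $I_1$, which has two
sources. First, a pole term in Eqs.~(\ref{T}) multiplies a bubble in $q$ and
contributes $-\sigma$ of that bubble. Second, the omitted $O(\eps_1)$ terms
meet poles of the $\xi$ integral. These come only from $q\to0$ and $p\to0$,
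where $T$ reduces to a sum of bubbles. A bubble attached to the harder of $q,p$
multiplies $-1/2\eps_{\rm soft}$ and contributes $+\sigma$. A bubble attached
to the softer one multiplies $1/2\eps_{\rm hard}$ and contributes $-\sigma$.
Each is present only if its phase survives the angular average.

For example, take $M=xy/az$. The angular average of Eq.~(\ref{Tc}) is
$-1-\ln|\xi|/(1-|\xi|^2)$ for $|\xi|<1$ and $-\ln|\xi|/(|\xi|^2-1)$ for
$|\xi|>1$, which gives $I_0=0$. As $q\to0$, there is a bubble $(0,-1)$ on $p$
and a bubble $(-1,1)$ on $q$, so $I_1=-\frac18-\frac18$. Table~\ref{tab:tet}
contains all the tetrahedral monomials that occur.

\begin{table}
\caption{Tetrahedral monomials, up to conjugation and the exchange
$a\leftrightarrow c$, $x\leftrightarrow y$. Here $[M]=I_0+I_1$.}
\label{tab:tet}
$\begin{array}{c|ccc||c|ccc}\hline
M&I_0&I_1&[M]&M&I_0&I_1&[M]\\\hline
xy/az&0&-\frac14&-\frac14& ax/yz&-\frac3{16}&-\frac3{32}&-\frac9{32}\\
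xy/bz&-\frac14&0&-\frac14& acx/byz&\frac14&0&\frac14\\
bxy/acz&\frac14&0&\frac14& xy^2/acz&\frac12&-\frac14&\frac14\\
cxy/abz&\frac14&0&\frac14& xy^2/abz&-\frac14&0&-\frac14\\
cxy/b^2z&-\frac38&\frac3{32}&-\frac9{32}& xy^2/bcz&\frac14&0&\frac14\\
cx/yz&\frac12&\frac14&\frac34& xy^2/b^2z&\frac38&-\frac9{32}&\frac3{32}\\
bx/yz&-\frac{15}{16}&\frac9{32}&-\frac{21}{32}& xy/z^2&0&0&0\\\hline
\end{array}$
\end{table}

These values admit an independent check. The six phases are the directions of
the sides of a complete quadrangle, so Desargues' involution theorem gives
\begin{equation}
xy(b+z-a-c)+(x+y)(ac-bz)+(a+c)bz-(b+z)ac=0 .
\end{equation}
Division by $b^2z$, $acz$, $abcz/y$, $ab^2z/y$, $y^2z$, and $bz^2$ yields six
linear relations among monomials of all three kinds. All six are satisfied. The
last two involve the additional values $[acx/y^2z]=-\frac9{32}$ and
$[cxy/bz^2]=\frac12$, which also follow from Eqs.~(\ref{T}).

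\subsection{Summation of the diagrams}

\emph{Two rays.} After summation over $f$ and $f'$, the cuts $i$ and $6-i$ in
Eq.~(\ref{paths}) give equal results, so we list $i=1,2,3$.

In the first family, $\Omega(1-b/x)$ has the triple $(2,2,\frac14)$ and
$\Omega(1-x/b)$ has the triple $(1,\frac74,-\frac5{32})$.
Equation~(\ref{chain}) gives $3$, $\frac{57}{16}$, $3$.

In the second family, the inner factor is $\{\frac34,2,2\}$ for $i=1$ and
$\{\frac3{32},\frac74,1\}$ for $i=2,3$. The outer factor is $(2,1,\frac14)$ for
$i=1,2$ and $(1,-\frac14,-\frac5{32})$ for $i=3$. Equation~(\ref{nested}) gives
$4$, $\frac{35}{16}$, $-\frac12$.

For the third family define $V(\Phi)=[\Omega(1-z/x)(1-y/z)\Phi]$, where $\Phi$
does not depend on $k$. Dropping the factorized terms, we have
\[
V(\Phi)=\Bigl[\Bigl(\frac{2y}x-\frac{2y}z-\frac{2z}x
+\Bigl(\frac1a+\frac1b\Bigr)\Bigl(z-x+\frac{xy}z\Bigr)\Bigr)\Phi\Bigr],
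\]
and the basic integrals give
\begin{equation}
\begin{array}{c|ccccccc}
\Phi&1&b/c&c/b&b/y&c/y&y/b&y/c\\\hline
V(\Phi)&1&\frac32&\frac12&-1&0&\frac34&-\frac52
\end{array}
\end{equation}
The first two cuts are $V(\bar\Omega')=3$ and $V(\Omega')=\frac{15}4$. The
third is $[\Omega\Omega'(1-z/x)(1-z/y)]=\frac32$, since
\begin{equation}
[\Omega\Omega']=1,\qquad[\Omega\Omega'z/x]=-\tfrac{41}{32},\qquad
[\Omega\Omega'z^2/xy]=-\tfrac{33}{16}.
\label{OO}
\end{equation}
The totals for the three cuts are $10$, $\frac{19}2$, and $4$. Hence
$S^{(3)}_{20}=10+\frac{19}2+2=\frac{43}2$.

For $j=1$, let $R$ refer to the uncut sequence. The product for the cut $i$ is
$(-1)^{5-i}Rs_i/s_5$, and it is multiplied by $2(s_1+s_5)/s_i$. The sum over
cuts alternates, and with the weight $1/2$ it equals $R(1+s_1/s_5)=R+\bar R$.
Hence $S^{(3)}_{21}=2\cdot10=20$.

\begin{table}
\caption{Three-loop diagrams with three and four rays, and their contributions
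to $S^{(3)}_{rj}$, weights included.}
\label{tab:diag}
$\begin{array}{c|l|c|ccc}\hline
&\text{rays}&\text{weight}&j=0&j=1&j=2\\\hline
D_1&(f,x,b,y)(b)(c)&1&\frac12&\frac{27}{16}\\
D_2&(f,x,b)(f',y)(c)&1&2&3\\
D_3&(a,x,z,x)(a)(b)&1&1&\frac{33}{16}\\
D_4&(a,x,z)(f,x)(c)&1&\frac{35}{32}&-\frac3{32}\\
D_5&(f,x,z,y)(b)(c)&1&1&3\\
D_6&(f,x,z)(f',y)(a)&1&\frac{73}{32}&\frac{183}{32}\\
D_7&(f,x)(f',y)(f'',w)&\frac16&\frac{11}{16}&-\frac{75}{16}\\\hline
D_8&(f,x)(f',y)(a)(c)&\frac12&\frac12&\frac34&0\\
D_9&(a,x,z)(a)(b)(c)&1&\frac12&\frac{37}8&\frac{75}8\\\hline
\end{array}$
\end{table}

\emph{Three rays.} The diagrams $D_1$ and $D_2$ are chains whose $k$ factor is
$(2,2,\frac14)$. For $j=0$ their $p$ factors are $(1,\frac12,\frac18)$ and
$(0,1,0)$. For $j=1$ they are $(0,\frac34,-\frac3{32})$ and
$(0,\frac34,\frac3{32})$.

The diagrams $D_3$ and $D_4$ are nested. In $D_3$ the outer factor
$(2,1,\frac14)$ multiplies $\{\frac18,\frac12,1\}$ for $j=0$ and
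$\{\frac{21}{32},\frac34,0\}$ for $j=1$. For $D_4$ the two values are
\[
\{\tfrac3{32},\tfrac74,1\}\cdot(1,\tfrac12,\tfrac18),\qquad
\{-\tfrac32,-4,-4\}\cdot(-1,\tfrac12,-\tfrac18)
+\{\tfrac3{32},\tfrac74,1\}\cdot(2,-\tfrac14,\tfrac5{32}).
\]

The diagram $D_5$ gives $V(1)$ for $j=0$. For $j=1$ the extra factor is
$(f+b+c)(1/y+1/b+1/c)$. Conjugation turns the part containing $f$ into
$-V(1+b/y+c/y)$, so the total is $V(1+b/c+c/b)$.

The diagram $D_6$ gives $1+\frac{41}{32}$ for $j=0$, by Eq.~(\ref{OO}). For
$j=1$ the extra factor is $(f+f'+a)(1/z+1/y+1/a)$. We conjugate the part
containing $f'$ and obtain $[\Omega'(M_1+M_2/y)]$, where
\begin{align*}
M_1&=(z-x)(3/a+1/b)+2a(1/z-1/x)-(1+a/b)\,x/z-(3+b/a)\,z/x,\\
M_2&=(z-x)(1+a/b)+a(a+b)(1/x-1/z)+2a(x/z-z/x).
\end{align*}
The terms without $z$, the terms without $x$, and the terms with both give
$\frac{29}8$, $-\frac{17}{16}$, and $\frac{101}{32}$, respectively.

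In the triangle $D_7$ we orient the lines so that $x=s(k-q)$, $y=s(q-p)$, and
$w=s(p-k)$. Here $f''\in\{c,a\}$ and $\Omega''=2-w/c-w/a$. Monomials lacking
one of $x,y,w$ are chains. For the others we use Eq.~(\ref{sector}) directly,
with
\[
x/a=-\varrho e^{{\rm i}\varphi}
+(1-\varrho^2)\sum_{j\ge0}\varrho^je^{-{\rm i}j\varphi},\qquad
q/k=\varrho e^{{\rm i}\varphi},\quad\varrho<1,
\]
and its permutations. A term $e^{-it-jt'}$ of $W$, with integers $i,j$,
contributes $1/ij$ if $i,j>0$. It contributes $-1/2(i+j)^2$ if exactly one of
them vanishes, and zero if both do. The infinite sums telescope. With
$\Pi=(a+b)(b+c)(c+a)/abc$, the results are
\[
[\Pi\,xyw/abc]=[\Pi\,yw/cx]=\tfrac{15}8,\qquad
[xw/ay]=-\tfrac12,\qquad[xw/cy]=\tfrac{15}{32}.
\]
Adding the chain terms, we find
\[
[\Omega\Omega'\Omega'']=[\bar\Omega\Omega'\Omega'']=6-\tfrac{15}8=\tfrac{33}8,
\qquad
[\bar\Omega\Omega'\Omega''x/y]
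=\tfrac52-4\bigl(\tfrac{15}{32}-\tfrac12\bigr)=\tfrac{21}8 .
\]
The contribution of $D_7$ is $\frac16\cdot\frac{33}8$ for $j=0$ and
$-\frac12\cdot\frac{33}8-\frac{21}8$ for $j=1$.

\emph{Four rays.} The factor $e_je_j$ in Eq.~(\ref{S}) is the coefficient of
$X^jY^j$ in $\prod(1+Xs_{\rm first})(1+Y/s_{\rm last})$. The chain $D_8$ then
equals $(\rho^2-2\lambda\sigma)/2$, with
\begin{gather*}
\lambda=3(X-Y)(1+XY),\qquad 32\sigma=3\lambda-6(X^2-Y^2),\\
4\rho=4+5X-3Y-2X^2+2Y^2+3X^2Y-5XY^2-4X^2Y^2 .
\end{gather*}
The nested diagram $D_9$ equals $A\lambda+B\rho+C\sigma$, where, omitting terms
with $X^3$,
\begin{gather*}
\lambda=1-2Y+2XY-XY^2,\quad4\rho=2-X+Y^2-2XY^2,\quad32\sigma=4\lambda+3(Y^2-X),\\
32A=4-20X+5Y-25X^2+41XY-5Y^2-41X^2Y+25XY^2+20X^2Y^2,\\
4B=2-6X-3Y+9X^2+9XY+Y^2-9X^2Y-9XY^2+6X^2Y^2,\\
C=1-X+Y-2X^2+XY-X^2Y+2XY^2+X^2Y^2 .
\end{gather*}
This completes Table~\ref{tab:diag}.

\emph{Lower orders.} The only one-loop diagram is $(a)(a)$, with weight $1/2$.
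At two loops each monomial contributes its coefficient $\rho$. The three cuts
of $(f,x,a)$ give $2$, $\frac74$, $2$, and the diagram $(a,x)(a)(b)$ gives
$\frac12$ for $j=0$ and $\frac34$ for $j=1$.

\section{Anomalous exponents in the three-loop approximation}

\subsection{General expressions}\label{sec:gen}

The coefficients of Eq.~(\ref{gamma}) are
\begin{equation}
\begin{array}{c|ccccccc}
(r,j)&(2,0)&(2,1)&(3,0)&(3,1)&(4,0)&(4,1)&(4,2)\\\hline
S^{(1)}&\frac12&2\\
S^{(2)}&\frac{23}8&4&\frac12&\frac34\\
S^{(3)}&\frac{43}2&20&\frac{137}{16}&\frac{171}{16}&1&\frac{43}8&\frac{75}8
\end{array}
\end{equation}
Setting $n_+=n_-=1$, we obtain $\gamma_\nu$, the fixed point, and the
correction exponent $\omega=\beta_g'(g_*)$:
\begin{equation}
\gamma_\nu=2g-4g^2+20g^3+\cdots,\quad
g_*=\frac\eps2+\frac{\eps^2}2-\frac{\eps^3}4+\cdots,\quad
\omega=2\eps-2\eps^2+6\eps^3+\cdots.
\end{equation}
Write $\Delta_{nl}=\sum_N\eps^N\Delta^{(N)}_{nl}$. The first two orders of
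Eq.~(\ref{Delta}) give the first line of Eq.~(\ref{main}). For all $n$ and $l$
this agrees with the two-loop formula of Ref.~\cite{AAH}, whose coefficients at
$d=2$, $u=0$ are ${\cal A}=-15/8$, ${\cal B}=-1/4$, and ${\cal C}=1/3$.

The third order involves the combination $S^{(3)}-4S^{(2)}-2S^{(1)}$:
\begin{equation}
8\Delta^{(3)}_{nl}=\Bigl(9n_+^{\underline2}+\tfrac{105}{16}n_+^{\underline3}
-\tfrac{123}{16}n_+^{\underline2}n_-+n_+^{\underline4}
-\tfrac{43}8n_+^{\underline3}n_-+(n_+\leftrightarrow n_-)\Bigr)
+\tfrac{75}8n_+^{\underline2}n_-^{\underline2}.
\end{equation}
With $n_\pm=(n\pm l)/2$ this becomes
\begin{equation}
\Delta^{(3)}_{nl}=
\frac{n(n-2)(5n^2-2n+120)-6l^2(9n^2-14n+14)+177l^4}{1024},
\label{D3}
\end{equation}
which completes the derivation of Eq.~(\ref{main}).

\subsection{Isotropic sectors}\label{sec:iso}

For $l=0$ the coefficient (\ref{D3}) is positive for every $n>2$, so the
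three-loop term weakens the intermittency. The two-loop term has this effect
only for $n>7$. In particular,
\begin{equation}
\Delta_{40}=-\eps-\tfrac38\eps^2+\tfrac32\eps^3+\cdots,\qquad
\Delta_{60}=-3\eps-\tfrac38\eps^2+\tfrac{27}4\eps^3+\cdots.
\end{equation}
The cubic term cancels the quadratic one at $\eps=1/4$ for $n=4$ and at
$\eps=1/18$ for $n=6$. The sign of the two-loop correction is thus informative
only for rather small $\eps$.

At large $n$ the leading term of order $N$ is proportional to $n^{N+1}\eps^N$.
It comes from the diagrams in which $N$ lines join $N+1$ rays into a tree. Such
terms are summed by the saddle-point method, as in the large-charge $\eps$
expansion \cite{Badel}. Instantons for the rapid-change model were studied in
Ref.~\cite{inst}. Trees contain no self-energy subgraphs, so we may set
$\eps=0$ in the weight of $\psi$, which becomes
$\exp[-\int d^2x\,(\partial\psi)^2/4\pi g]$, and put $g=\eps/2$ at the end.
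Then $\gamma_{nl}$ is the saddle value of $\ln\Gamma_{nl}$ per unit of $\ln r$.

For fixed $l$, the scale-invariant saddle has the form $\psi=\psi(\varphi)$,
$\theta=r^\alpha h(\varphi)$ in polar coordinates. Let $U=2\psi'$, and let a
bar now denote the angular mean. Then $\overline U=0$, and
\begin{equation}
-h''+\alpha Uh=\alpha^2h,\qquad
\gamma_{nl}\simeq\mathop{\rm extr}_U
\Bigl(n(1-\alpha)-\overline{U^2}/8g\Bigr),
\label{saddle}
\end{equation}
on the branch with $\alpha=1$ at $U=0$.

For $\overline{h^2}=1$, a variation of $U$ changes $\alpha$ by
$\alpha\,\overline{h^2\delta U}/(2\alpha-\overline{Uh^2})$. Stationarity
therefore requires, with some constant $c_0$,
\begin{equation}
U=-c_0(h^2-1),\qquad 4ng\alpha=2\alpha c_0+\overline{U^2}.
\label{stat}
\end{equation}
The equation for $h$ becomes cubic. It is solved by
$h\propto{\rm cn}(\kappa\varphi|\varkappa)$ with $\kappa=2{\bf K}/\pi$, where
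${\bf K}$ and ${\bf E}$ are the complete elliptic integrals with parameter
$\varkappa$. With $J={\bf E}/{\bf K}$, substitution gives
\[
\alpha c_0=2\kappa^2(J-1+\varkappa),\qquad
\alpha^2-\alpha c_0=\kappa^2(1-2\varkappa),\qquad
\alpha U=-2\kappa^2({\rm dn}^2-J).
\]
Using $3\,\overline{{\rm dn}^4}=2(2-\varkappa)J-1+\varkappa$ in
Eq.~(\ref{stat}), we obtain $\alpha(n\eps)$ in parametric form:
\begin{equation}
\alpha=\frac{2{\bf K}}\pi\sqrt{2J-1},\qquad
n\eps=\frac{4{\bf K}}{3\pi}\,
\frac{3J^2-(5-4\varkappa)J+2(1-\varkappa)}{(2J-1)^{3/2}} .
\label{ell}
\end{equation}
By stationarity $\partial\gamma_{nl}/\partial n=1-\alpha$. The sum of all the
terms $n^{N+1}\eps^N$ is therefore
\begin{equation}
\Delta_{nl}\simeq\int_0^n\bigl(\alpha(n'\eps)-1\bigr)dn'
=-\frac{n^2\eps}8+\frac{n^3\eps^2}{64}+\frac{5n^4\eps^3}{1024}
-\frac{51n^5\eps^4}{16384}+\cdots.
\label{sum}
\end{equation}
The third term agrees with Eq.~(\ref{D3}), although it was obtained without
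diagrams. Equation~(\ref{sum}) sums the perturbation series; we make no claim
that this saddle dominates for $n\eps\gg1$.

\subsection{Anisotropic sectors}\label{sec:aniso}

The gap between neighboring sectors receives the three-loop contribution
\begin{equation}
\Delta^{(3)}_{n,l+2}-\Delta^{(3)}_{nl}
=\frac{3(l+1)}{128}\bigl(59(l^2+2l+2)-9n^2+14n-14\bigr).
\end{equation}
The one-loop gaps are positive, and the two-loop term narrows all of them
\cite{AAH}. The three-loop term has no fixed sign. It widens every gap for
$n\le5$. For $n\ge6$ it narrows the lowest gap and still widens the highest.

The odd ratios ${\cal S}_n/{\cal S}_2^{n/2}$ scale as $(mr)^{\Delta_{n1}}$. For
the skewness and hyperskewness we find
\begin{equation}
\Delta_{31}=-\tfrac9{16}\eps^2+\tfrac{21}{64}\eps^3+\cdots,\qquad
\Delta_{51}=-\tfrac32\eps-\tfrac98\eps^2+\tfrac{21}8\eps^3+\cdots.
\end{equation}
In two dimensions the one-loop term of $\Delta_{31}$ vanishes. The two-loop
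result is thus only the leading approximation, and it predicts a skewness that
grows toward small scales. The three-loop term is its first correction and
slows this growth.

For $l=n$ the leading powers of $n$ can also be summed. The saddle is
$\psi\propto{\rm i}\ln r$, $\theta=r^\alpha e^{{\rm i}\varphi}$.
Equation~(\ref{eq}) gives $(2r\partial_r\psi)^2=-(\alpha^2-1)^2$, so that
\begin{equation}
\gamma_{nn}\simeq\mathop{\rm extr}_\alpha
\Bigl(n(1-\alpha)+\frac{(\alpha^2-1)^2}{8g}\Bigr),\qquad
\alpha^3-\alpha=n\eps .
\end{equation}
Hence $\Delta_{nn}\simeq n^2\eps/4-n^3\eps^2/8+n^4\eps^3/8+\cdots$. This is a
second check of Eq.~(\ref{D3}), in which the corresponding coefficient is
$(5-54+177)/1024=1/8$.

\section{Conclusion}

For a two-dimensional Gaussian velocity with $\eta<\eps$, we have extended the
anomalous exponents from second to third order in $\eps$, for all structure
functions and all sectors $l\le n$. Together with Ref.~\cite{cube}, this gives
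both generic scaling regimes of the planar model to three loops. The leading
powers of $n$ have been found in every order.

The new term opposes the two-loop correction in the fourth- and sixth-order
structure functions, in the skewness and hyperskewness, and in the anisotropy
gaps for $n\le5$.

The calculation rests on the reduction of the diagrams to products of phases,
which is special to a static flow in the plane. The third order on the line
$\eta=\eps$ with $0<u<\infty$, and in the quenched regime for $d\ge3$, is not
obtained here. Nor do we address the convergence of the series or its
continuation to the Kolmogorov value of $\eps$.

\end{document}
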